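\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}

\newtheorem{mythm}{Theorem}[section]
\newtheorem{myprop}[mythm]{Proposition}
\newtheorem{mylem}[mythm]{Lemma}
\newtheorem{mycor}[mythm]{Corollary}
\theoremstyle{definition}
\newtheorem{myrmk}[mythm]{Remark}
\numberwithin{equation}{section}

\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\md}{\mathrm{d}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator*{\LIM}{LIM}

\title{A Short Construction of Local Regular Dirichlet Forms on the Sierpi\'nski Carpet and the Sierpi\'nski Gasket}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Preface}

This paper gives a short proof of the main theorem of M.~Yang's thesis \cite{Yan18}: the Sierpi\'nski carpet carries a self-similar strongly local regular Dirichlet form comparable to the supremum of the renormalized graph energies. The resistance estimates behind the theorem are proved here too. There are three steps.
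\begin{enumerate}[(1)]
\item One \emph{bilinear interpolation} formula gives both the supermultiplicativity of the side-to-side resistance and the regularity of the form.
\item One \emph{shortest path}, reflected into a connected net, bounds the resistance between any two points by the side-to-side resistance.
\item The form is a \emph{Banach limit} of the renormalized graph energies.
\end{enumerate}
We then deduce the corresponding theorem on the gasket, the value of the walk dimension, and the approximation by non-local forms.

\section{Introduction and Main Results}

\subsection{Motivation and History}

On the Sierpi\'nski gasket (SG), Kigami \cite{Kig89} obtained the Dirichlet form as an increasing limit of graph energies. This monotonicity is not available on the Sierpi\'nski carpet (SC). There, Barlow and Bass constructed the diffusion by means of a probabilistic Harnack inequality \cite{BB89} and proved resistance estimates by means of flows \cite{BB90}. Kusuoka and Zhou \cite{KZ92} obtained a self-similar form through Poincar\'e constants.

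The analytic construction of Grigor'yan and Yang \cite{GY19}, which is Chapter 6 of \cite{Yan18}, starts from resistance estimates of Barlow--Bass type. It passes through network transformations, Green function estimates, a uniform Harnack inequality and a $\Gamma$-limit of non-local forms. Later analytic constructions, for more general spaces or for $p$-energies, are due to Cao and Qiu \cite{CQ24}, Kigami \cite{Kig23}, Shimizu \cite{Shi24}, Murugan and Shimizu \cite{MS25}, and Murugan \cite{Mur26}.

The shortest proof known to us, and the closest to ours, is that of Cao, Qiu and Wang \cite{CQW26}. It covers the larger class of pillow-type carpets. Our resistance estimate has the same outline as theirs: a restriction inequality, an extension built from the side-to-side potential, and a comparison of point and side resistances that uses a priori geometric growth.

\subsection{Goals of the Paper}

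We aim at the simplest possible proof on the standard SC. It differs from \cite{CQW26} in three places.
\begin{itemize}
\item \emph{Extension.} In \cite{CQW26} a partition of unity is built and normalized with the help of the maximum principle. Lemma \ref{lem_interp} is a single formula. It accepts any symmetric function with the right boundary values, so it also gives regularity.
\item \emph{Comparison.} In \cite{CQW26} a H\"older estimate on the graphs is proved by chaining through all scales, followed by a doubling argument for potentials in a strip of cells. Lemma \ref{lem_cross} replaces both by one recursive inequality.
\item \emph{Limit.} In \cite{CQW26} the form comes from a compatible sequence of resistance forms. We define it by formula (\ref{eqn_form}) and read off its properties.
\end{itemize}
On the SC we use no property of harmonic functions, not even the maximum principle. Nor do we use flows, traces of forms or $\Gamma$-convergence. The only outside results needed there are Fekete's lemma and the existence of a Banach limit.

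\subsection{Basic Notions of the SC and the SG}

For the SC, let $N=8$, $L=3$, and let $p_0,\ldots,p_7$ be the corners and the midpoints of the sides of $[0,1]^2$, listed counterclockwise from $p_0=(0,0)$. For the SG, let $N=3$, $L=2$, and let $p_0,p_1,p_2$ be the vertices of a unit equilateral triangle. In both cases put $f_i(z)=p_i+(z-p_i)/L$, and let $K$ be the non-empty compact set with $K=\bigcup_if_i(K)$. Let $\alpha=\log N/\log L$ and let $\nu$ be the normalized $\alpha$-dimensional Hausdorff measure on $K$.

Let $W_n=\{0,\ldots,N-1\}^n$. For $w\in W_n$ put $f_w=f_{w_1}\circ\cdots\circ f_{w_n}$, and call $K_w=f_w(K)$ a \emph{cell} of level $n$. These cells have measure $N^{-n}$ and overlap in null sets. Put
$$V_0=\{p_0,\ldots,p_{N-1}\},\qquad V_w=f_w(V_0),\qquad V_n=\bigcup_{w\in W_n}V_w,\qquad V_*=\bigcup_{n\ge0}V_n.$$
The graph $\calV_n$ has vertex set $V_n$ and, for each $w\in W_n$ and each $i$ modulo $N$, one edge joining $f_w(p_i)$ to $f_w(p_{i+1})$. Double edges are kept. Its energy is
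$$D_n(u,v)=\sum_{pq\text{ edge of }\calV_n}(u(p)-u(q))(v(p)-v(q)),\qquad D_n(u)=D_n(u,u).$$
By definition,
\begin{equation}\label{eqn_split}
D_{n+m}(u)=\sum_{w\in W_n}D_m(u\circ f_w).
\end{equation}

We use two facts about cells. The first holds because cells of level $n$ sit in the tiles of a square or triangular grid of mesh $L^{-n}$.
\begin{enumerate}[(G1)]
\item If $v,w\in W_n$, then either $V_v\cap V_w\ne\emptyset$, or $K_v$ and $K_w$ are at distance at least $L^{-n}/2$. A cell meets at most nine cells of its level.
\item On the SC, any two cells of level $n$ are joined by a chain of such cells in which consecutive ones share a side. In particular, $\calV_n$ is connected.
\end{enumerate}
Fact (G2) follows by induction: the cells of level one form a ring, and if two cells share a side, then so do two of their children.

On the SC, the \emph{side-to-side resistance} $R_n\in(0,\infty)$ is given by
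$$R_n^{-1}=\min\{D_n(u):u\in l(V_n),\ u=0\text{ on }\{x=0\},\ u=1\text{ on }\{x=1\}\}.$$
This is the quantity $R_n^V$ of \cite{Yan18}.

\subsection{Statement of the Main Results}

We call a form $(\calE,\calF)$ with $\calF\subseteq C(K)$ \emph{self-similar} with factor $\rho$ if $\calF=\{u\in C(K):u\circ f_i\in\calF\text{ for all }i\}$ and $\calE(u,u)=\rho\sum_i\calE(u\circ f_i,u\circ f_i)$ on $\calF$. Sums over pairs are taken over unordered pairs.

\begin{mythm}\label{thm_SC}
Let $K$ be the SC. There is $\rho\in[7/6,3/2]$ with $R_n\asymp\rho^n$. Put $\beta^*=\log(8\rho)/\log3$. Then $L^2(K;\nu)$ carries a strongly local regular Dirichlet form $(\calE_\loc,\calF_\loc)$, self-similar with factor $\rho$, such that
$$\calE_\loc(u,u)\asymp\sup_{n\ge1}3^{(\beta^*-\alpha)n}\sum_{w\in W_n}\sum_{\substack{p,q\in V_w\\|p-q|=2^{-1}\cdot3^{-n}}}(u(p)-u(q))^2,$$
and $\calF_\loc$ consists of all $u\in C(K)$ for which the supremum is finite.
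\end{mythm}

The expression under the supremum equals $\rho^nD_n(u)$. For the next statement, let $\bar u_w$ be the $\nu$-average of $u$ over $K_w$, and let
$$A_n(u)=\sum_{\substack{v,w\in W_n\\K_v\cap K_w\ne\emptyset}}(\bar u_v-\bar u_w)^2.$$

\begin{mythm}\label{thm_SG}
Let $K$ be the SG, $\rho=5/3$ and $\beta^*=\log5/\log2$. Then $L^2(K;\nu)$ carries a strongly local regular Dirichlet form $(\calE_\loc,\calF_\loc)$, self-similar with factor $\rho$, such that $\calE_\loc(u,u)\asymp\sup_{n\ge1}\rho^nA_n(u)$, and $\calF_\loc$ consists of all $u\in L^2(K;\nu)$ for which the supremum is finite.
\end{mythm}

Finally, let
$$\calE_\beta(u,u)=\int_K\int_K\frac{(u(x)-u(y))^2}{|x-y|^{\alpha+\beta}}\nu(\md x)\nu(\md y),\qquad\calF_\beta=\{u\in L^2(K;\nu):\calE_\beta(u,u)<\infty\}.$$

\begin{mythm}\label{thm_nonlocal}
Let $K$ be the SC or the SG. If $\alpha<\beta<\beta^*$, then $(\calE_\beta,\calF_\beta)$ is a regular Dirichlet form. If $\beta\ge\beta^*$, then every element of $\calF_\beta$ is constant. Moreover, for all $u\in\calF_\loc$,
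$$\varliminf_{\beta\uparrow\beta^*}(\beta^*-\beta)\calE_\beta(u,u)\asymp\calE_\loc(u,u)\asymp\varlimsup_{\beta\uparrow\beta^*}(\beta^*-\beta)\calE_\beta(u,u).$$
\end{mythm}

Theorem \ref{thm_SC} is the main theorem, \cite[Theorem 1.2]{Yan18}. Together the three theorems contain \cite[Theorems 1.1--1.5]{Yan18}. We do not revisit the Mosco convergence or the heat kernel estimates of the thesis.

\subsection{Structure of the Paper}

Section \ref{sec_pre} lists the standard facts we need. Sections \ref{sec_res}--\ref{sec_SC}, in which $K$ is the SC, contain the whole proof of Theorem \ref{thm_SC}. Sections \ref{sec_norm}--\ref{sec_nonlocal} are needed only for the other two theorems.

\medskip
NOTATION. We write $l(S)$ for the set of real functions on $S$, and $\osc_Su=\sup_Su-\inf_Su$. The constant $C$, and the constants implied by $\lesssim$ and $\asymp$, do not depend on the levels or on the functions involved.

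\section{Preliminary}\label{sec_pre}

Our terminology is that of \cite{FOT11}. Let $\calE$ be a non-negative symmetric bilinear form on a uniformly dense subspace $\calF$ of $C(K)$. It is a regular Dirichlet form on $L^2(K;\nu)$ as soon as two conditions hold. First, $\calF$ is complete for $\calE(u,u)+\|u\|_{L^2}^2$. Second, $u\mapsto(u\vee0)\wedge1$ preserves $\calF$ and does not increase $\calE$. The form is strongly local if $\calE(u,v)=0$ whenever $v$ is constant near the support of $u$.

\emph{Fekete's lemma.} If $x_n>0$ and $x_{n+m}\le x_nx_m$ for all $n,m\ge1$, then $x_n^{1/n}\to\inf_{k\ge1}x_k^{1/k}$. With the reverse inequality, the limit is the supremum.

\emph{Banach limits} \cite[III.7]{Con90}. There is a linear functional $\LIM$ on bounded real sequences such that
$$\LIM_nx_{n+1}=\LIM_nx_n,\qquad\varliminf_nx_n\le\LIM_nx_n\le\varlimsup_nx_n.$$

\section{Resistance Estimates}\label{sec_res}

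Let $r_n$ be the \emph{resistance diameter} of $\calV_n$, that is, the least constant such that
$$(\osc_{V_n}u)^2\le r_nD_n(u)\quad\text{for all }u\in l(V_n).$$
It is finite because $\calV_n$ is connected, and clearly $R_n\le r_n$. This section proves the following.

\begin{mythm}\label{thm_res}
There is $\rho\in[7/6,3/2]$ such that $R_n\asymp r_n\asymp\rho^n$ for all $n\ge0$.
\end{mythm}

Let $G$ be the group of the eight symmetries of the square. It preserves $K$, $V_n$ and $D_n$, and it is generated by
$$\sigma(x,y)=(1-x,y),\qquad\tau(x,y)=(y,x).$$
Let $X$ be $K$ or one of the sets $V_m$. We call $h:X\to[0,1]$ \emph{admissible} if
$$h(0,y)=0,\qquad h(1,y)=1,\qquad h(x,y)=h(x,1-y).$$
Truncating to $[0,1]$ and averaging with a mirror image do not increase $D_m$. Hence there is an admissible $h_m$ on $V_m$ with $D_m(h_m)=1/R_m$.

First, we use $h$ and $h\circ\tau$ as coordinates for bilinear interpolation. For $u\in l(V_n)$ and $w\in W_n$, let $b_w:[0,1]^2\to\mathbb R$ be the function that is affine in each variable and equals $u\circ f_w$ at the four corners.

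\begin{mylem}\label{lem_interp}
Let $h$ be admissible on $X$ and let $u\in l(V_n)$. The formula
$$(I_n^hu)(f_w(z))=b_w\big(h(z),h(\tau z)\big),\qquad w\in W_n,\ z\in X,$$
defines a function on $\bigcup_{w\in W_n}f_w(X)$. If $u$ is constant on a side of $K$, then $I_n^hu$ equals the same constant on that side. Whenever $V_k\subseteq X$,
\begin{equation}\label{eqn_interp}
D_{n+k}(I_n^hu)\le4D_n(u)D_k(h).
\end{equation}
\end{mylem}

\begin{proof}
Consider a side of a cell $K_w$, with left or lower endpoint $p$ and other endpoint $q$. Since $h$ is admissible, the formula assigns to the point $p+t(q-p)$ the value
$$u(p)+h(t,0)\,(u(q)-u(p)).$$
This value depends on the side but not on $w$, and it equals $u$ at $p$ and at $q$. Distinct cells meet only in a common side or corner, so the first two assertions follow.

Each partial derivative of $b_w$ is a convex combination of the increments of $b_w$ along two opposite sides of the square, and each side consists of two edges of $\calV_0$. Hence $|\nabla b_w|^2\le2D_0(u\circ f_w)$ on $[0,1]^2$, and so
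$$D_k\big((I_n^hu)\circ f_w\big)\le2D_0(u\circ f_w)\big(D_k(h)+D_k(h\circ\tau)\big)=4D_0(u\circ f_w)D_k(h).$$
Summing over $w$ gives (\ref{eqn_interp}).
\end{proof}

\begin{mycor}\label{cor_super}
For all $n,m\ge0$, we have $R_{n+m}\ge\frac14R_nR_m$ and $R_{m+1}\ge\frac76R_m$.
\end{mycor}

\begin{proof}
For the first inequality, test the definition of $R_{n+m}$ with $I_n^{h_m}h_n$. For the second, let $u\in l(V_1)$ equal $0,\frac27,\frac57,1$ on the lines $x=0,\frac13,\frac23,1$, respectively. Up to an additive constant, $(I_1^{h_m}u)\circ f_i$ is $\frac27h_m$ for six values of $i$ and $\frac37h_m$ for the other two. Thus $D_{m+1}(I_1^{h_m}u)=\frac{6\cdot4+2\cdot9}{49}D_m(h_m)=\frac67R_m^{-1}$.
\end{proof}

Second, we bound the resistance diameter. What matters in the next lemma is that the coefficient $2$ does not depend on $m$.

\begin{mylem}\label{lem_cross}
For all $n,m\ge0$, we have $\sqrt{r_{n+m}}\le2\sqrt{r_n}+\sqrt{8^{m+2}R_n}$.
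\end{mylem}

\begin{proof}
Let $u\in l(V_{n+m})$ with $D_{n+m}(u)=1$. Give each edge $pq$ of $\calV_n$ the length
$$\ell(pq)=\sum_{w\in W_m}\sum_{g\in G}|u(f_w(gp))-u(f_w(gq))|.$$
This sum has $8^{m+1}$ terms. By the Cauchy--Schwarz inequality and (\ref{eqn_split}),
$$\sum_{pq}\ell(pq)^2\le8^{m+1}\sum_{w\in W_m}\sum_{g\in G}D_n(u\circ f_w\circ g)=8^{m+2}.$$
Let $\gamma$ be an $\ell$-shortest path in $\calV_n$ from the left side to the right side, and let $\Lambda$ be its length. Let $\varphi(p)$ be the $\ell$-distance from the left side to $p$. Then $|\varphi(p)-\varphi(q)|\le\ell(pq)$ on every edge. Also, $\varphi\wedge\Lambda$ is $0$ on the left side and $\Lambda$ on the right side. Therefore
$$\Lambda^2\le R_nD_n(\varphi\wedge\Lambda)\le8^{m+2}R_n.$$

We claim that the union $\Gamma$ of the paths $f_w(g\gamma)$, over $w\in W_m$ and $g\in G$, is connected. Put $\delta=3^{-n}/2$. Along $\gamma$, each of the quantities $x-\frac12$ and $x-y$ lies in $\delta\mathbb Z$, changes by at most $\delta$ per step, starts non-positive and ends non-negative. So each of them vanishes at some vertex, which means that $\gamma$ contains a fixed point of $\sigma$ and a fixed point of $\tau$. Hence $g\gamma$ meets both $g\sigma\gamma$ and $g\tau\gamma$ for every $g\in G$. Since $\sigma$ and $\tau$ generate $G$, the set $S=\bigcup_gg\gamma$ is connected. It contains a point $(0,t)$ and, being $G$-invariant, also $(1,t)$, $(t,0)$ and $(t,1)$. Thus $f_v(S)$ meets $f_w(S)$ whenever $K_v$ and $K_w$ share a side, and the claim follows from (G2).

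By the definition of $\ell$, the absolute increments of $u$ along all the paths $f_w(g\gamma)$ add up to $\Lambda$. Since $\Gamma$ is connected, $\osc_\Gamma u\le\Lambda$. Every point of $V_{n+m}$ lies in some $f_w(V_n)$ with $w\in W_m$. This set meets $\Gamma$, and the oscillation of $u$ on it is at most $\sqrt{r_nD_n(u\circ f_w)}\le\sqrt{r_n}$. Hence $\osc_{V_{n+m}}u\le2\sqrt{r_n}+\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_res}]
Fix $k$ with $(7/6)^k\ge16$, so that $R_{n+k}\ge16R_n$ by Corollary \ref{cor_super}. By Lemma \ref{lem_cross}, the numbers $t_n=\sqrt{r_n/R_n}$ satisfy $t_{n+k}\le\frac12t_n+C$. They are therefore bounded, and $r_n\asymp R_n$.

Next, $D_0(u)\le8(\osc_{V_m}u)^2\le8r_mD_m(u)$. Applying this to each $u\circ f_w$, $w\in W_n$, we get
\begin{equation}\label{eqn_restrict}
D_n(u)\le8r_mD_{n+m}(u)\quad\text{for all }u\in l(V_{n+m}).
\end{equation}
The choice $u=h_{n+m}$ gives $R_{n+m}\le8r_mR_n\le CR_nR_m$. So $CR_n$ is submultiplicative, while $R_n/4$ is supermultiplicative by Corollary \ref{cor_super}. By Fekete's lemma, $\rho=\lim R_n^{1/n}$ exists and $R_n/4\le\rho^n\le CR_n$ for $n\ge1$.

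Corollary \ref{cor_super} also gives $\rho\ge7/6$. Finally, the cells $K_w$ with $w\in\{0,1,2,4,5,6\}^n$ form $2^n$ full rows. Their bottom sides give $2^n$ edge-disjoint paths from left to right, each with $2\cdot3^n$ edges. By the Cauchy--Schwarz inequality, $D_n(h_n)\ge2^n/(2\cdot3^n)$, so $\rho\le3/2$.
\end{proof}

\begin{myrmk}
Folding by reflections goes back to Barlow and Bass \cite{BB89,BB90}. Bourdon and Kleiner \cite{BK13} joined reflected copies of a curve to estimate combinatorial modulus, and Kigami \cite{Kig23} used their method in his construction. The bound on $\Lambda$ is the easy half of Duffin's identity between extremal length and resistance \cite{Duf62}. The numbers $7/6$ and $3/2$ are the classical shorting and cutting bounds \cite{BB90}, and the values $\frac27,\frac57$ appear in \cite{Yan18}.
\end{myrmk}

\section{Weak Monotonicity and One Good Function}

Put
$$a_n(u)=\rho^nD_n(u),\qquad M(u)=\sup_{n\ge0}a_n(u),\qquad\calF_\loc=\{u\in C(K):M(u)<\infty\}.$$
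Since $\sqrt M$ is a semi-norm, $\calF_\loc$ is a linear space.

\begin{myprop}\label{prop_three}
\leavevmode
\begin{enumerate}[(1)]
\item $a_n(u)\le Ca_{n+m}(u)$ for all $n,m\ge0$ and $u\in l(V_{n+m})$.
\item $(\osc_Ku)^2\le CM(u)$ for all $u\in C(K)$.
\item $\calF_\loc$ is uniformly dense in $C(K)$.
\end{enumerate}
\end{myprop}

\begin{proof}
(1) This is (\ref{eqn_restrict}) combined with $r_m\le C\rho^m$.

(2) For $u\in l(V_*)$ and $w\in W_n$, we have $(\osc_{f_w(V_m)}u)^2\le r_mD_{n+m}(u)\le C\rho^{-n}M(u)$. Letting $m\to\infty$ gives
\begin{equation}\label{eqn_osc}
(\osc_{f_w(V_*)}u)^2\le C\rho^{-n}M(u).
\end{equation}
Now take $n=0$ and use the density of $V_*$ in $K$.

(3) By a diagonal argument, a subsequence of $(h_m)$ converges at every point of $V_*$ to some function $h$. For $m\ge k$, part (1) gives $a_k(h_m)\le C\rho^m/R_m\le C$. Hence $M(h)<\infty$. By (\ref{eqn_osc}), (G1) and $\rho>1$, the function $h$ is uniformly continuous on $V_*$. Its continuous extension to $K$ is admissible and belongs to $\calF_\loc$.

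Let $u\in C(K)$. The function $I_n^hu$ is continuous on each cell of level $n$, hence on $K$. By (\ref{eqn_interp}), $a_{n+k}(I_n^hu)\le4a_n(u)M(h)$ for all $k$, so $I_n^hu\in\calF_\loc$. On $K_w$, its values are convex combinations of the values of $u$ at the corners of $K_w$. Therefore
$$\|I_n^hu-u\|_\infty\le\max_{w\in W_n}\osc_{K_w}u\longrightarrow0.\qedhere$$
\end{proof}

\section{Proof of Theorem \ref{thm_SC}}\label{sec_SC}

The assertion about $R_n$ is part of Theorem \ref{thm_res}. For $u,v\in\calF_\loc$, the sequence $\rho^nD_n(u,v)$ is bounded by $\sqrt{M(u)M(v)}$, so we may define
\begin{equation}\label{eqn_form}
\calE_\loc(u,v)=\LIM_n\rho^nD_n(u,v).
\end{equation}
This form is symmetric and bilinear. By Proposition \ref{prop_three}(1),
\begin{equation}\label{eqn_compare}
C^{-1}M(u)\le\varliminf_na_n(u)\le\calE_\loc(u,u)\le M(u).
\end{equation}
The same result shows that $M(u)\asymp\sup_{n\ge1}a_n(u)$ for all $u\in C(K)$. So the form has the required size and domain.

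\emph{Closedness.} Let $(u_j)$ be a Cauchy sequence for $\calE_\loc(u,u)+\|u\|_{L^2}^2$. We have $\|v\|_\infty\le\|v\|_{L^2}+\osc_Kv$ for $v\in C(K)$. So by Proposition \ref{prop_three}(2) and (\ref{eqn_compare}), $u_j$ converges uniformly to some $u\in C(K)$. Each $a_n$ depends continuously on finitely many values, whence $M(u-u_j)\le\varliminf_kM(u_k-u_j)$. The right side tends to $0$ as $j\to\infty$. Thus $u\in\calF_\loc$ and $u_j\to u$ in norm.

\emph{Markov property and regularity.} Replacing $u$ by $(u\vee0)\wedge1$ increases no $a_n$, hence neither $M$ nor $\calE_\loc$. Together with Proposition \ref{prop_three}(3), this shows that $(\calE_\loc,\calF_\loc)$ is a regular Dirichlet form.

\emph{Strong locality.} Let $v$ be constant near the support of $u$. For large $n$, on each cell of level $n$ either $u$ vanishes or $v$ is constant. Then $D_n(u,v)=0$, so $\calE_\loc(u,v)=0$.

\emph{Self-similarity.} By (\ref{eqn_split}), $a_{n+1}(u)=\rho\sum_ia_n(u\circ f_i)$. Hence $u\in C(K)$ lies in $\calF_\loc$ exactly when every $u\circ f_i$ does. In that case, applying $\LIM$ to both sides gives $\calE_\loc(u,u)=\rho\sum_i\calE_\loc(u\circ f_i,u\circ f_i)$. \qed

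\begin{myrmk}
The Banach limit is a compact way of carrying out the Ces\`aro averaging of Kusuoka and Zhou \cite{KZ92}. Limits of energies on graphs embedded in the SC are also used by Shimizu \cite{Shi24}.
\end{myrmk}

\section{Equivalent Semi-Norms}\label{sec_norm}

In this section $K$ is the SC or the SG. For $n\ge0$, put
$$J_n(u)=N^{2n}\iint_{|x-y|\le3L^{-n}}(u(x)-u(y))^2\nu(\md x)\nu(\md y),\qquad O_n(u)=\sum_{w\in W_n}(\osc_{K_w}u)^2.$$
Fix $\beta>\alpha$. For a non-negative sequence $Z=(Z_n)_{n\ge0}$, let $\|Z\|$ denote either $\sum_nL^{(\beta-\alpha)n}Z_n$ throughout, or $\sup_nL^{(\beta-\alpha)n}Z_n$ throughout.

\begin{mylem}\label{lem_norm}
\leavevmode
\begin{enumerate}[(1)]
\item For $u\in L^2(K;\nu)$, we have $A_n(u)\le J_n(u)$. If $\|A(u)\|<\infty$, then $u$ has a continuous version.
\item For $u\in C(K)$, we have $\|A(u)\|\asymp\|J(u)\|\asymp\|O(u)\|\asymp\|D(u)\|$, uniformly for $\beta$ in compact subsets of $(\alpha,\infty)$.
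\end{enumerate}
\end{mylem}

\begin{proof}
We omit $u$ from the notation. Let $c_w=\bar u_w$ and $Z=A$. If $u$ is continuous, we also allow the choice $c_w=u(f_w(p_0))$ and $Z=D$. Put $\delta_w=\max_i|c_{wi}-c_w|$. For both choices,
\begin{equation}\label{eqn_delta}
\sum_{w\in W_n}\delta_w^2\lesssim Z_{n+1}.
\end{equation}
For the first, this holds because $\bar u_w$ is the mean of the $\bar u_{wi}$ and the $N$ children of $K_w$ have a connected intersection graph. For the second, it holds because $\calV_1$ is connected.

(1) If $K_v$ and $K_w$ are intersecting cells of level $n$, then $|x-y|\le3L^{-n}$ on $K_v\times K_w$. So $A_n\le J_n$ by Jensen's inequality.

If $\|A\|<\infty$, then $\sum_k\sqrt{A_k}<\infty$. For each $x\in K$, choose nested cells containing $x$, one of each level. By (\ref{eqn_delta}), the averages over these cells converge to a number $\tilde u(x)$, with error at most $C\sum_{k>n}\sqrt{A_k}$ at level $n$. By (G1), $|\tilde u(x)-\tilde u(y)|\lesssim\sum_{k\ge n}\sqrt{A_k}$ whenever $|x-y|<L^{-n}/2$. Thus $\tilde u$ is continuous, and $\tilde u=u$ almost everywhere by martingale convergence.

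(2) Clearly $D_n\le NO_n$, and $J_n\lesssim O_0$ for $n<3$. For $n\ge3$, two points at distance at most $3L^{-n}$ lie in intersecting cells of level $n-3$, so (G1) gives $J_n\lesssim O_{n-3}$. Hence $\|A\|\le\|J\|\lesssim\|O\|$ and $\|D\|\lesssim\|O\|$.

It remains to show that $\|O\|\lesssim\|Z\|$ for both choices of $Z$. Telescoping $c$ along nested cells gives
$$\osc_{K_w}u\le2\sum_{k\ge0}\Big(\sum_{v\in W_k}\delta_{wv}^2\Big)^{1/2}.$$
By Minkowski's inequality and (\ref{eqn_delta}), $\sqrt{O_n}\lesssim\sum_{k\ge1}\sqrt{Z_{n+k}}$. With $\theta=L^{(\beta-\alpha)/2}>1$, this reads
$$\theta^n\sqrt{O_n}\lesssim\sum_{k\ge1}\theta^{-k}\cdot\theta^{n+k}\sqrt{Z_{n+k}}.$$
Taking the $\ell^2$ or $\ell^\infty$ norm in $n$ gives $\|O\|\lesssim(\theta-1)^{-2}\|Z\|$.
\end{proof}

\begin{myrmk}
Equivalences and embeddings of this kind are known; see \cite{Jon96,GHL03,HK06,Yan18}. The proof above is the usual telescoping argument.
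\end{myrmk}

\section{Proof of Theorem \ref{thm_SG}}

Define $a_n$, $M$ and $\calF_\loc$ as before, now with $\rho=5/3$. We check the three statements of Proposition \ref{prop_three}, following Kigami \cite{Kig89}.

Let a function have values $a,b,c$ at the vertices of a cell. Minimizing a quadratic in three variables shows that the total energy of the three children is at least $3/5$ of the energy of the cell. Equality holds when the midpoint opposite to the vertex with value $c$ receives $(2a+2b+c)/5$, and likewise for the other two midpoints. Hence $a_n\le a_{n+1}$, which gives (1). Statement (2) follows from Lemma \ref{lem_norm}(2) with $\beta=\beta^*$ and the supremum norm.

For (3), let $u\in C(K)$ and extend $u|_{V_n}$ to $V_*$ by repeating the above rule. New values are convex combinations of old ones, and each step multiplies the oscillation over the vertices of a cell by at most $3/5$. By (G1), the extension is uniformly continuous, so it extends to $K$. Its energies $a_k$ are constant for $k\ge n$, so it lies in $\calF_\loc$. It differs from $u$ by at most $\max_{w\in W_n}\osc_{K_w}u$.

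The construction in Section \ref{sec_SC} used only these three statements and (\ref{eqn_split}), so it applies without change. By Lemma \ref{lem_norm}, every $u\in L^2(K;\nu)$ with $\sup_n\rho^nA_n(u)<\infty$ has a continuous version, and $M(u)\asymp\sup_{n\ge1}\rho^nA_n(u)$ on $C(K)$. \qed

\section{Proof of Theorem \ref{thm_nonlocal}}\label{sec_nonlocal}

Let $\beta>\alpha$. For $0<t\le\sqrt2$, the sum of $L^{(\alpha+\beta)n}$ over all $n\ge0$ with $t\le3L^{-n}$ is comparable to $t^{-\alpha-\beta}$. Hence $\calE_\beta(u,u)\asymp\sum_nL^{(\beta-\alpha)n}J_n(u)$. By Lemma \ref{lem_norm}, $\calF_\beta\subseteq C(K)$, and for $u\in C(K)$,
\begin{equation}\label{eqn_abel}
\calE_\beta(u,u)\asymp\sum_{n\ge0}\lambda^na_n(u),\qquad\lambda=L^{\beta-\beta^*}.
\end{equation}
The constants are uniform for $\beta$ near $\beta^*$.

If $\beta<\beta^*$, then (\ref{eqn_abel}) gives $\calF_\loc\subseteq\calF_\beta$, so $\calF_\beta$ is uniformly dense in $C(K)$. The form $\calE_\beta$ is Markovian, and it is closed by Fatou's lemma. Hence it is a regular Dirichlet form.

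If $\beta\ge\beta^*$ and $u\in\calF_\beta$, then (\ref{eqn_abel}) forces $a_n(u)\to0$. By statements (1) and (2) of Proposition \ref{prop_three}, $M(u)=0$ and $u$ is constant.

Finally, let $u\in\calF_\loc$ and $\beta\uparrow\beta^*$. All limit points of the Abel means $(1-\lambda)\sum_n\lambda^na_n(u)$ lie between $\varliminf_na_n(u)$ and $M(u)$. By (\ref{eqn_compare}), both bounds are comparable to $\calE_\loc(u,u)$. Since $(1-\lambda)/(\beta^*-\beta)\to\log L$, the last assertion follows from (\ref{eqn_abel}). \qed

\end{document}
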